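\documentclass{article}
\usepackage{amsmath,amssymb,amsthm,enumerate}
\usepackage[margin=1.25in]{geometry}
\usepackage[round]{natbib}
\usepackage[colorlinks=true,citecolor=blue]{hyperref}

\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\HH}{\mathbb{H}}
\newcommand{\Sp}{\mathbb{S}_{++}}
\newcommand{\K}{\mathcal{K}}
\newcommand{\Nor}{\mathrm{N}}
\newcommand{\dd}{\mathrm{d}}
\newcommand{\bmu}{\boldsymbol{\mu}}
\newcommand{\bnu}{\boldsymbol{\nu}}
\renewcommand{\Re}{\operatorname{Re}}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\sgn}{sgn}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}
\newtheorem{proposition}{Proposition}
\newtheorem{corollary}{Corollary}
\newtheorem{lemma}{Lemma}
\theoremstyle{definition}
\newtheorem{definition}{Definition}
\newtheorem{example}{Example}
\theoremstyle{remark}
\newtheorem{remark}{Remark}

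\begin{document}
\title{Simultaneous transport of Gaussian measures:\\ rigidity and branching}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
A simultaneous transport is a single stochastic kernel that carries every member of a family of measures to a prescribed target. We classify the simultaneous transports from an open set of centered Gaussian measures to centered Gaussian measures. Either covariances change as they do under an affine kernel, or the output depends only on the variance of one linear functional of the input. The second case is governed by complete monotonicity and leads to a link with branching processes. For continuous $v$, the measures $\Nor(0,v_tI)$ are the marginals of a time-homogeneous Markov process if and only if $1/v_t$ solves the cumulant equation of a continuous-state branching process. In particular, $v_t=t^\beta$ is possible exactly when $\beta=0$ or $|\beta|\ge1$. For finitely many measures, we find the sharp thresholds beyond which affine kernels no longer suffice. This answers a question of Wang and Zhang on two-way transports, and the counterexample is a complex square root.
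\end{abstract}

\tableofcontents

\section{Introduction}

Simultaneous optimal transport, introduced by \citet{WZ}, asks for one map or one kernel that moves several measures to their respective targets. In statistics, the same constraint is the comparison of experiments of \citet{B53}; see \citet{T91} for a general account. It also arises for a time-homogeneous Markov process, whose transition kernel has to send every marginal to the marginal one step later.

Before a cost can be minimized, one needs to know that a transport exists. The general criterion is a multivariate convex order, which is hard to verify even for explicit laws (see \citealp{G26}). Wang and Zhang obtained two results for Gaussian measures. Their Proposition 2 gives a necessary condition for centered Gaussian laws to be the marginals of a time-homogeneous Markov chain, and they show that it is not sufficient in general. Their Proposition 8 says that two pairs of Gaussian measures that can be transported to each other differ by an affine map. They ask whether this remains true for more than two measures, and what a transport would look like if it does not. They also propose the study of infinitely many measures.

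In this paper, we take up these three problems for Gaussian measures. We describe the results in the order in which they appear; the main ones are Theorems \ref{thm:rigid} and \ref{thm:markov}.

First, for a sufficiently large family of isotropic Gaussian measures, the existence of a transport is equivalent to the complete monotonicity of explicit functions (Theorem \ref{thm:iso}). Many such transports are nonlinear. For instance, one observation of $\Nor(0,v)$ with $v$ unknown can be turned into one observation of $\Nor(0,\sqrt v)$.

Second, this flexibility is one-dimensional. Suppose that a kernel sends $\Nor(0,\Sigma)$ to $\Nor(0,\Phi(\Sigma))$ for an open set of matrices $\Sigma$. Then either $\Phi(\Sigma)=A\Sigma A^\top+C$, or $\Phi$ depends only on a single number $u^\top\Sigma u$ and is described by Theorem \ref{thm:iso}. This is Theorem \ref{thm:rigid}.

Third, we obtain a necessary and sufficient condition for the Markov problem in continuous time (Theorem \ref{thm:markov}). The measures $\Nor(0,v_tI)$ are the marginals of a time-homogeneous Markov process exactly when $s_t=1/v_t$ solves
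\[
\dot s_t=-\Psi(s_t)
\]
for a branching mechanism $\Psi$. Ornstein--Uhlenbeck processes correspond to quadratic $\Psi$, and every other mechanism gives a flow of Gaussian marginals as well. A variance that grows without bound must be convex in time. Thus no time-homogeneous Markov process has the marginals of a fractional Brownian motion with Hurst index below $1/2$, whereas one exists for every index from $1/2$ on.

Fourth, we determine when affine kernels suffice for $d$ measures on $\R^N$. For two-way transports of centered measures, they suffice exactly when $d\le2$ or $N\le2$ (Theorem \ref{thm:twoway}). The question of Wang and Zhang therefore has a negative answer, and Example \ref{ex:root} gives an explicit nonlinear transport. For one-way transports between measures that differ only in their means, affine kernels always suffice if $d\le3$ and need not suffice if $d\ge4$ (Theorem \ref{thm:loc}).

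Section \ref{sec:conclusion} lists what remains open. Proofs are in Appendix \ref{app:proofs}, and earlier work is discussed in Appendix \ref{app:review}. The closest results are those of \citet{HT74} on linear normal experiments and of \citet{FMM19} on inverse flows of branching processes.

\section{Simultaneous transport of Gaussian measures}

\subsection{Simultaneous transport kernels}

For a stochastic kernel $\kappa$ and a probability measure $\mu$, write $\kappa_\#\mu=\int\kappa(x;\cdot)\,\mu(\dd x)$. Given families of probability measures $\bmu=(\mu_j)_{j\in J}$ and $\bnu=(\nu_j)_{j\in J}$, the set of simultaneous transports is
\[
\K(\bmu,\bnu)=\{\kappa\mid \kappa_\#\mu_j=\nu_j\text{ for all }j\in J\}.
\]
The index set $J$ may be infinite. We speak of \emph{two-way} transport if $\K(\bmu,\bnu)$ and $\K(\bnu,\bmu)$ are both non-empty. A kernel is \emph{affine} if $\kappa(x;\cdot)=\Nor(Ax+b,C)$ with $C$ positive semidefinite. The case $C=0$ is an affine map.

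For $J=[d]=\{1,\dots,d\}$, let $\bar\mu$ be the average of $\mu_1,\dots,\mu_d$, and let $m_{\bmu}$ be the law of $(\dd\mu_j/\dd\bar\mu)_{j\in[d]}$ under $\bar\mu$. We use the following classical criterion, which is Proposition 1(i) of \citet{WZ} for probability measures.

\begin{proposition}[\citealp{B53,T91}]\label{prop:blackwell}
For $d$-tuples of probability measures on Polish spaces, $\K(\bmu,\bnu)\ne\emptyset$ if and only if $m_{\bmu}$ dominates $m_{\bnu}$ in convex order.
\end{proposition}

Suppose that the components of each tuple are mutually equivalent. Then $m_{\bmu}$ and the law of $(\dd\mu_j/\dd\mu_1)_{j\in[d]}$ under $\mu_1$ determine each other. Two-way transport is therefore possible exactly when this law is the same for $\bmu$ and $\bnu$. Moreover, if $\kappa\in\K(\bmu,\bnu)$ and $(X,Y)$ has law $\mu_i\otimes\kappa$, then
\begin{equation}\label{eq:lr}
\frac{\dd\nu_j}{\dd\nu_i}(Y)=\E\Big[\frac{\dd\mu_j}{\dd\mu_i}(X)\,\Big|\,Y\Big].
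\end{equation}

\subsection{Assumptions and standing notation}

Sources live on $\R^N$ and targets on $\R^M$. We write $\Sp^N$ for the cone of positive definite $N\times N$ matrices, $\gamma_\Sigma=\Nor(0,\Sigma)$, and $\HH=\{s\in\C\mid\Re s>0\}$. Table \ref{tab} shows the setting of each section.

\begin{table}[ht]\centering
\caption{Families of measures considered}\label{tab}
\renewcommand{\arraystretch}{1.2}
\begin{tabular}{lll}
Section & Source family & Number of measures\\ \hline
\ref{sec:iso}, \ref{sec:markov} & centered and isotropic & infinite\\
\ref{sec:rigid} & centered, open set of covariances & infinite\\
\ref{sec:twoway} & centered, two-way transport & finite\\
\ref{sec:loc} & identity covariance & finite\\ \hline
\end{tabular}
\end{table}

A smooth function $f$ on $(0,\infty)$ is \emph{completely monotone} if $(-1)^kf^{(k)}\ge0$ for all $k\ge0$. By Bernstein's theorem, this means that $f$ is the Laplace transform of a measure on $[0,\infty)$. A \emph{Bernstein function} is a non-negative function with a completely monotone derivative. We use the following standard facts; see \citet[Chapters 1 and 3]{SSV12}.
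\begin{enumerate}[i.]
\item Completely monotone functions are closed under sums, products and pointwise limits.
\item Bernstein functions are closed under sums, composition and pointwise limits.
\item If $f$ is completely monotone and $\phi>0$ is a Bernstein function, then $f\circ\phi$ is completely monotone.
\item If $f'$ is completely monotone, then so is $e^{-f}$.
\end{enumerate}

\section{Infinitely many Gaussian measures}\label{sec:infinite}

\subsection{Isotropic families}\label{sec:iso}

We call a set $U\subseteq(0,\infty)$ \emph{rich} if $\sum_{s\in U}\min(s,1/s)=\infty$. Every interval is rich, and so is the set of positive integers.

\begin{theorem}[Isotropic families]\label{thm:iso}
Let $U$ be rich and $P:U\to\Sp^M$. There is a kernel sending $\Nor(0,s^{-1}I_N)$ to $\Nor(0,P(s)^{-1})$ for all $s\in U$ if and only if $P$ has a continuous extension $P:(0,\infty)\to\Sp^M$ such that
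\begin{equation}\label{eq:cm}
s\mapsto s^{-N/2}\big(\det P(s)\big)^{1/2}e^{-y^\top P(s)y/2}\quad\text{is completely monotone for every }y\in\R^M.
\end{equation}
\end{theorem}

Up to a constant, the function in \eqref{eq:cm} is the Laplace transform of the mass that arrives at $y$, viewed as a measure in the variable $|x|^2/2$.

\begin{example}\label{ex:power}
Take $N=M=1$ and $P(s)=s^\alpha$ with $0\le\alpha\le1$. Both $s^{(\alpha-1)/2}$ and $e^{-y^2s^\alpha/2}$ are completely monotone. Hence a single kernel sends $\Nor(0,v)$ to $\Nor(0,v^\alpha)$ for all $v>0$.
\end{example}

\subsection{Rigidity in higher dimensions}\label{sec:rigid}

One might expect matrix versions of Example \ref{ex:power}. The next result shows that there are none, apart from those obtained by first projecting onto a line.

\begin{theorem}[Rigidity]\label{thm:rigid}
Let $U\subseteq\Sp^N$ be open and non-empty, and let $\Phi:U\to\Sp^M$. There is a kernel sending $\Nor(0,\Sigma)$ to $\Nor(0,\Phi(\Sigma))$ for all $\Sigma\in U$ if and only if one of the following holds on $U$.
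\begin{enumerate}[(a)]
\item $\Phi(\Sigma)=A\Sigma A^\top+C$ for a matrix $A$ and a positive semidefinite matrix $C$.
\item $\Phi(\Sigma)=P\big(1/(u^\top\Sigma u)\big)^{-1}$ for a vector $u\ne0$ and a continuous function $P:(0,\infty)\to\Sp^M$ that satisfies \eqref{eq:cm} with $N=1$.
\end{enumerate}
\end{theorem}

No regularity is assumed of the kernel or of $\Phi$. For $N\ge2$, the theorem rules out $\Phi(\Sigma)=\Sigma^{1/2}$, and even the linear function $\Phi(\Sigma)=\tr\Sigma$. The proof has a local and a global part. The heat equation forces the gradient of $\xi^\top\Phi(\Sigma)\xi$ to have rank at most one and its level sets to be flat. The geometry of the cone $\Sp^N$ then forces these level sets to be parallel.

\begin{remark}
The set $U$ cannot be replaced by the diagonal matrices. \citet{S64} observed that if $X_1,X_2$ are independent and centered Gaussian with standard deviations $\sigma_1,\sigma_2$, then $X_1X_2/\sqrt{X_1^2+X_2^2}$ is centered Gaussian with standard deviation $(1/\sigma_1+1/\sigma_2)^{-1}$.
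\end{remark}

\section{Time-homogeneous Markov processes with Gaussian marginals}\label{sec:markov}

A process $(X_t)_{t>0}$ is \emph{time-homogeneous Markov} if there are kernels $\kappa_h$, $h>0$, such that
\[
\PP(X_{t+h}\in\cdot\mid X_u,\,u\le t)=\kappa_h(X_t;\cdot)\quad\text{almost surely, for all }t,h>0.
\]
Each $\kappa_h$ is then a simultaneous transport from the family of marginals to its shift by $h$.

\begin{definition}
A \emph{branching mechanism} is a function on $(0,\infty)$ of the form
\begin{equation}\label{eq:lk}
\Psi(s)=-q+\alpha s+bs^2+\int_{(0,\infty)}\big(e^{-sz}-1+sz\mathbf 1_{\{z\le1\}}\big)\,\Pi(\dd z),
\end{equation}
where $q,b\ge0$, $\alpha\in\R$, and $\Pi$ is a measure with $\int(z^2\wedge1)\,\Pi(\dd z)<\infty$.
\end{definition}

Equivalently, $\Psi''$ is completely monotone and $\Psi(0+)\le0$. Indeed, write $\Psi''(s)=2b+\int z^2e^{-sz}\,\Pi(\dd z)$ and integrate twice. The limit $\Psi(0+)$ is finite exactly when $\int_0^1s\Psi''(s)\,\dd s<\infty$, which is the integrability condition on $\Pi$.

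\begin{theorem}[Gaussian marginals and branching]\label{thm:markov}
Let $v:(0,\infty)\to(0,\infty)$ be continuous and $\mu_t=\Nor(0,v_tI_N)$. The following are equivalent:
\begin{enumerate}[(i)]
\item there is a time-homogeneous Markov process on $\R^N$ with marginals $(\mu_t)_{t>0}$;
\item $\K\big((\mu_t)_{t>0},(\mu_{t+h})_{t>0}\big)\ne\emptyset$ for every $h>0$;
\item $s_t=1/v_t$ solves $\dot s_t=-\Psi(s_t)$ for some branching mechanism $\Psi$.
\end{enumerate}
\end{theorem}

Condition (iii) does not depend on $N$. It forces $v$ to be real-analytic, although only continuity is assumed.

Let us explain why branching appears. If $\phi_h$ is the flow of the equation in (iii), then with $r=|y|^2/2$ the function in \eqref{eq:cm} becomes
\begin{equation}\label{eq:E}
E_h(r,s)=\Big(\frac{\phi_h(s)}{s}\Big)^{N/2}e^{-r\phi_h(s)}
=\exp\Big(-r\phi_h(s)-\frac N2\int_0^h\frac{\Psi(\phi_u(s))}{\phi_u(s)}\,\dd u\Big).
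\end{equation}
This has the form of the Laplace transform of a branching process with immigration started from $r$ \citep{KW71}. So a branching process describes where the mass at $r$ came from. The measures defined by \eqref{eq:E} may have infinite mass, and we prove the necessity of (iii) directly.

\begin{example}
The mechanism $\Psi(s)=\sigma^2s^2+2\beta s$ of Feller's diffusion gives $\dot v=\sigma^2+2\beta v$, the variance of an Ornstein--Uhlenbeck process. Neveu's mechanism $\Psi(s)=s\log s$ gives $v_t=\exp(ce^{-t})$ with $c\in\R$.
\end{example}

\begin{corollary}\label{cor:power}
\begin{enumerate}[(i)]
\item There is a time-homogeneous Markov process with marginals $\Nor(0,t^\beta I_N)$ if and only if $\beta=0$ or $|\beta|\ge1$.
\item If the conditions of Theorem \ref{thm:markov} hold and $v_t\to\infty$ as $t\to\infty$, then $v$ is convex.
\end{enumerate}
\end{corollary}

The necessary condition of \citet[Proposition 2]{WZ} is that the standard deviation be increasing and log-concave, or decreasing and log-convex. It holds for every power $t^\beta$, so it does not detect the thresholds $\beta=\pm1$.

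\begin{remark}
Theorem \ref{thm:iso} also settles the problem in discrete time when $\{v_t\mid t\in\mathbb N\}$ is rich. A time-homogeneous chain on $\R$ with marginals $\Nor(0,v_t)$ then exists if and only if $1/v_{t+1}=\phi(1/v_t)$ for a continuous $\phi>0$ such that $\sqrt{\phi(s)/s}\,e^{-r\phi(s)}$ is completely monotone for every $r\ge0$.
\end{remark}

\section{Finitely many Gaussian measures}\label{sec:finite}

\subsection{Two-way transport}\label{sec:twoway}

\begin{theorem}[Two-way transport]\label{thm:twoway}
Let $\mu_j=\Nor(0,S_j^{-1})$ and $\nu_j=\Nor(0,T_j^{-1})$ with $S_j,T_j\in\Sp^N$ for $j\in[d]$.
\begin{enumerate}[(i)]
\item Two-way transport is possible if and only if
\begin{equation}\label{eq:det}
\frac{\det(t_1S_1+\dots+t_dS_d)}{\det S_1}=\frac{\det(t_1T_1+\dots+t_dT_d)}{\det T_1}\quad\text{for all }t\in\R^d.
\end{equation}
\item If $d\le2$ or $N\le2$, then \eqref{eq:det} implies that an invertible linear map transports $\bmu$ to $\bnu$.
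\item For all $d\ge3$ and $N\ge3$, there are tuples satisfying \eqref{eq:det} for which neither $\K(\bmu,\bnu)$ nor $\K(\bnu,\bmu)$ contains an affine kernel.
\end{enumerate}
\end{theorem}

The case $d=2$ of (ii) is contained in \citet[Proposition 8]{WZ}. Part (iii) comes from the following example.

\begin{example}[A square root]\label{ex:root}
Write points of the source $\R^3$ as $(u,w)\in\R\times\C$, and points of the target $\R^3$ as $(z,\zeta)\in\C\times\R$. For $c\in\C$ with $|c|<1$, define centered Gaussian measures by
\[
\frac{\dd\mu_c}{\dd\gamma_I}(u,w)=\sqrt{1-|c|^2}\,e^{\Re(\bar c\cdot 2uw)/2},\qquad
\frac{\dd\nu_c}{\dd\gamma_I}(z,\zeta)=\sqrt{1-|c|^2}\,e^{\Re(\bar c\,z^2)/2}.
\]
Both precision matrices have eigenvalues $1$ and $1\pm|c|$. Let $G$ be the standard normal distribution function. Using the principal square root, set
\[
\tau(u,w)=\Big(\sgn(u)\sqrt{2uw},\ \ G^{-1}\big(2G(\,\big||w|-|u|\big|\,)-1\big)\Big).
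\]
Then $\tau$ sends $\mu_c$ to $\nu_c$ for every $c$, and there is also a simultaneous transport in the opposite direction. No affine kernel works in either direction, already for the three values $c\in\{0,1/2,\mathrm i/2\}$.
\end{example}

\subsection{Measures that differ only in their means}\label{sec:loc}

\begin{theorem}[Location families]\label{thm:loc}
Let $\mu_j=\Nor(a_j,I_N)$ and $\nu_j=\Nor(b_j,I_M)$ for $j\in[d]$.
\begin{enumerate}[(i)]
\item Suppose that $d\le3$, or that some $a_i$ lies in the relative interior of the convex hull of $a_1,\dots,a_d$. Then $\K(\bmu,\bnu)\neq\emptyset$ if and only if
\begin{equation}\label{eq:contr}
\Big|\sum_jc_jb_j\Big|\le\Big|\sum_jc_ja_j\Big|\quad\text{whenever }\sum_jc_j=0,
\end{equation}
and in that case $\K(\bmu,\bnu)$ contains an affine kernel.
\item For every $d\ge4$, there are such tuples, with $N=2$ and $M=1$, for which $\K(\bmu,\bnu)$ is non-empty but contains no affine kernel.
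\end{enumerate}
\end{theorem}

In (ii), the source means are the vertices of a square and the target mean is a small multiple of the parity of the vertex.

\section{Concluding remarks}\label{sec:conclusion}

Our results are confined to Gaussian measures, and the following problems are not solved here.
\begin{enumerate}[(i)]
\item We do not know whether conditions (i) and (ii) of Theorem \ref{thm:markov} are equivalent for an arbitrary family of marginals that is continuous in total variation. Our proof uses that the radial part of each transport is unique. In general one would have to choose the kernels $\kappa_h$ so that they form a semigroup.
\item For a finite horizon with at least four Gaussian marginals, we have no explicit necessary and sufficient condition. A finite set of variances is not rich, so Theorem \ref{thm:iso} gives only a sufficient one.
\item Theorem \ref{thm:markov} does not cover a general curve $\Nor(m_t,\Sigma_t)$. Such a curve need not be a one-parameter exponential family, and it is too small for Theorem \ref{thm:rigid} to apply.
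\item For $d\ge4$ means in convex position, an explicit criterion for $\K(\bmu,\bnu)\ne\emptyset$ is missing.
\end{enumerate}

\appendix
\renewcommand{\thelemma}{A.\arabic{lemma}}
\setcounter{equation}{0}
\renewcommand{\theequation}{A.\arabic{equation}}

\begin{center}\bf\Large Appendices\end{center}

\section{Proofs}\label{app:proofs}

\subsection{Proofs of results in Section \ref{sec:infinite}}

We first show that a kernel which preserves enough Gaussian measures preserves all of them.

\begin{lemma}\label{lem:ext}
Let $\kappa$ be a kernel from $\R^N$ to $\R^M$.
\begin{enumerate}[(i)]
\item Suppose that $\kappa_\#\gamma_\Sigma$ is a non-degenerate centered Gaussian measure for $\Sigma$ in a non-empty open set. Then this holds for all $\Sigma\in\Sp^N$, and its covariance is real-analytic in $\Sigma$.
\item Suppose that $\kappa_\#\gamma_{I/s}$ is a non-degenerate centered Gaussian measure for $s$ in a rich set. Then this holds for all $s>0$. Its covariance $C(s)$ extends holomorphically to $\HH$, with $\Re\,\xi^\top C(s)\xi>0$ for all $\xi\in\R^M\setminus\{0\}$.
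\end{enumerate}
\end{lemma}

\begin{proof}
A characteristic function $f$ belongs to a centered Gaussian measure if and only if
\begin{equation}\label{eq:par}
f(\xi+\eta)f(\xi-\eta)=f(\xi)^2f(\eta)^2\quad\text{for all }\xi,\eta.
\end{equation}
Indeed, \eqref{eq:par} gives $f(2\xi)=f(\xi)^4$, so $f$ has no zeros by continuity at $0$. Taking $\xi=0$ shows that $f$ is even, hence real and positive. Then $\log f$ is continuous and satisfies the parallelogram law, so it is a quadratic form. Note also that the measures $\kappa_\#\gamma_\Sigma$ are mutually equivalent, because the $\gamma_\Sigma$ are. So if one of them has a density, all do.

Let $\hat\kappa(x,\cdot)$ be the characteristic function of $\kappa(x;\cdot)$, and put $F_\xi(\Sigma)=\int\hat\kappa(x,\xi)\,\gamma_\Sigma(\dd x)$.

(i) Each $F_\xi$ is real-analytic on the connected set $\Sp^N$. Hence \eqref{eq:par} extends from an open set to all $\Sigma$. The covariance is analytic because its quadratic form is $-2\log F_\xi$.

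(ii) The function $F_\xi(I/s)=\int\hat\kappa(x,\xi)(s/2\pi)^{N/2}e^{-s|x|^2/2}\,\dd x$ is holomorphic on $\HH$, and
\begin{equation}\label{eq:bound}
|F_\xi(I/s)|\le(|s|/\Re s)^{N/2}.
\end{equation}
For fixed $\xi,\eta$, the difference $\Delta(s)$ of the two sides of \eqref{eq:par} is holomorphic. It is bounded by $2(|s|/\Re s)^{2N}$ and vanishes on a rich set. If that set accumulates in $(0,\infty)$, then $\Delta\equiv0$. Otherwise, since the bound is invariant under $s\mapsto1/s$, we may assume that there are distinct zeros $s_k\to\infty$ with $\sum1/s_k=\infty$. The function $s^{-2N}\Delta(s)$ is bounded on $\{\Re s>1\}$ and its zeros violate the Blaschke condition, so again $\Delta\equiv0$. Thus $\kappa_\#\gamma_{I/s}$ is centered Gaussian for all $s>0$.

The integral $C(s)=\iint yy^\top\kappa(x;\dd y)\,(s/2\pi)^{N/2}e^{-s|x|^2/2}\,\dd x$ converges absolutely for all real $s>0$, so it is holomorphic on $\HH$. By the identity theorem, $F_\xi(I/s)=e^{-\xi^\top C(s)\xi/2}$ on $\HH$. The bound \eqref{eq:bound} is uniform in $\xi$, which gives $\Re\,\xi^\top C(s)\xi\ge0$. For $\xi\ne0$ the inequality is strict on the real axis, hence everywhere by the minimum principle.
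\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:iso}]
Denote by $e_y(s)$ the function in \eqref{eq:cm} multiplied by $(2\pi)^{(N-M)/2}$. For a kernel $\kappa$, consider the measure $\rho(\dd x,\dd y)=\dd x\,\kappa(x;\dd y)$. Comparing densities, $\kappa_\#\gamma_{I/s}=\Nor(0,P(s)^{-1})$ means that
\begin{equation}\label{eq:joint}
\int_{x\in\R^N}e^{-s|x|^2/2}\rho(\dd x,\dd y)=e_y(s)\,\dd y.
\end{equation}

Suppose that a transport $\kappa$ exists. By Lemma \ref{lem:ext}(ii), $P=C^{-1}$ extends continuously and \eqref{eq:joint} holds for all $s>0$. Disintegrating the finite measure $e^{-|x|^2/2}\rho$ with respect to $y$, we may write $\rho=\rho_y(\dd x)\,\dd y$. For almost every $y$, we have $\int e^{-s|x|^2/2}\rho_y(\dd x)=e_y(s)$ for all rational $s>0$, and then for all $s>0$ by continuity. So $e_y$ is completely monotone for almost every $y$. Taking limits gives this for every $y$.

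Conversely, assume \eqref{eq:cm}. By Bernstein's theorem, there is a unique rotation invariant measure $\rho_y$ on $\R^N$ with $\int e^{-s|x|^2/2}\rho_y(\dd x)=e_y(s)$ for all $s>0$. It depends measurably on $y$, by the continuity theorem for Laplace transforms. The first marginal of $\rho=\rho_y(\dd x)\,\dd y$ is rotation invariant, and it integrates $e^{-s|x|^2/2}$ to $\int e_y(s)\,\dd y=(2\pi/s)^{N/2}$. It is therefore Lebesgue measure. Hence $\rho=\dd x\,\kappa(x;\dd y)$ for a stochastic kernel $\kappa$, and \eqref{eq:joint} holds.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:rigid}]
In case (a), use the kernel $\Nor(Ax,C)$. In case (b), apply the kernel of Theorem \ref{thm:iso} to $u^\top x$.

Conversely, let $\kappa$ be a transport. By Lemma \ref{lem:ext}(i), $\Phi$ extends analytically to $\Sp^N$, and $\kappa_\#\gamma_\Sigma=\gamma_{\Phi(\Sigma)}$ there. Put $\varphi_\xi(\Sigma)=\xi^\top\Phi(\Sigma)\xi$. We write $p\odot q=(pq^\top+qp^\top)/2$ and regard $\nabla\varphi_\xi$ as a symmetric matrix.

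\medskip\noindent\emph{Step 1: two differential identities.}
By the heat equation, the derivative of the density of $\gamma_\Sigma$ in the direction $p\odot q$ equals $\frac12\partial_p\partial_q$ applied to that density. Hence
\[
D^2F_\xi[p\odot q,\,p'\odot q']=\frac14\int\hat\kappa(x,\xi)\,\partial_p\partial_q\partial_{p'}\partial_{q'}\gamma_\Sigma(x)\,\dd x
\]
is symmetric in the four vectors $p,q,p',q'$. Fix $\xi$ and write $\varphi=\varphi_\xi$. For $\lambda\in\R$ we have $F_{\lambda\xi}=e^{-\lambda^2\varphi/2}$, and so
\[
D^2F_{\lambda\xi}=F_{\lambda\xi}\Big(\frac{\lambda^4}4D\varphi\otimes D\varphi-\frac{\lambda^2}2D^2\varphi\Big).
\]
As $\lambda$ is arbitrary, $D\varphi\otimes D\varphi$ and $D^2\varphi$ are each symmetric in the four vectors. The first symmetry gives $(p^\top\nabla\varphi\,p)(q^\top\nabla\varphi\,q)=(p^\top\nabla\varphi\,q)^2$. Thus $\nabla\varphi$ has rank at most one.

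\medskip\noindent\emph{Step 2: each non-constant $\varphi_\xi$ has the form $f(u^\top\Sigma u)$.}
Choose an open set $B$ on which $\nabla\varphi=\pm ww^\top$ with $w\neq0$ smooth, and in which the level sets of $\varphi$ are connected hypersurfaces. With $\dot w=Dw[p\odot q]$,
\[
D^2\varphi[p\odot q,\,p'\odot q']=\pm\big((p'\cdot\dot w)(q'\cdot w)+(p'\cdot w)(q'\cdot\dot w)\big).
\]
This vanishes when $p',q'\perp w$. By the second symmetry, it also vanishes when $q,q'\perp w$. Taking $p'=w$, we find that $\dot w$ is parallel to $w$ whenever $q\perp w$. The matrices $p\odot q$ with $q\perp w$ span $\{H\mid w^\top Hw=0\}$, which is the tangent space of the level set. So the direction of $w$ is constant on each level set in $B$.

It follows that the level set through $\Sigma_0\in B$ is an open piece of the convex set
\[
L(\Sigma_0)=\{\Sigma\in\Sp^N\mid w_0^\top\Sigma w_0=w_0^\top\Sigma_0w_0\},\qquad w_0=w(\Sigma_0).
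\]
By analyticity, $\varphi$ is constant on all of $L(\Sigma_0)$. Suppose that $w(\Sigma_0)$ and $w(\Sigma_1)$ were not parallel for some $\Sigma_0,\Sigma_1\in B$. A positive definite form can take arbitrary positive values on two independent vectors, so $L(\Sigma_0)$ and $L(\Sigma_1)$ would meet. Then $\Sigma_0$ and $\Sigma_1$ would lie on the same level set in $B$, a contradiction. Hence $\nabla\varphi$ is a multiple of a fixed matrix $uu^\top$ on $B$, and by analyticity on $\Sp^N$. Therefore $\varphi=f(u^\top\Sigma u)$ with $f$ analytic. We call $\R u$ the \emph{line} of $\xi$.

\medskip\noindent\emph{Step 3: all lines coincide.}
If there are no lines, then $\Phi$ is constant and (a) holds. If there is exactly one, then $\Phi(\Sigma)=F(u^\top\Sigma u)$ by polarization. Given $Z\sim\Nor(0,v)$, let $W$ be an independent standard Gaussian vector in $u^\perp$. The vector $Zu/|u|^2+W$ has a non-degenerate covariance $\Sigma$ with $u^\top\Sigma u=v$. Applying $\kappa$ to it sends $\Nor(0,v)$ to $\Nor(0,F(v))$ for all $v>0$. Theorem \ref{thm:iso} gives (b).

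\medskip\noindent\emph{Step 4: if two lines differ, then $\Phi$ is affine.}
Take any $\xi_1$ with $\varphi_{\xi_1}$ non-constant, and choose $\xi_2$ with a different line. Write $\varphi_{\xi_i}=f_i(u_i^\top\Sigma u_i)$ and choose $p_1,p_2$ with $p_i\cdot u_j=\delta_{ij}$. Since $\varphi_\xi$ is quadratic in $\xi$,
\[
\nabla\varphi_{\xi_1+t\xi_2}=f_1'u_1u_1^\top+2tH+t^2f_2'u_2u_2^\top
\]
for a symmetric matrix $H=H(\Sigma)$. Put $h_{ij}=p_i^\top Hp_j$. The rank condition gives
\[
(f_1'+2th_{11})(2th_{22}+t^2f_2')=4t^2h_{12}^2\quad\text{for all }t.
\]
On the non-empty open set where $f_1'f_2'\ne0$, the coefficients of $t$ and $t^3$ give $h_{11}=h_{22}=0$. There, $p_i^\top\nabla\varphi_{\xi_1+\xi_2}\,p_i=f_i'$ for $i=1,2$. By Step 2, $\nabla\varphi_{\xi_1+\xi_2}$ is a multiple of a fixed matrix, so $f_2'/f_1'$ is constant on this set. The arguments $u_1^\top\Sigma u_1$ and $u_2^\top\Sigma u_2$ vary independently, so $f_1'$ is constant. Thus every $\varphi_\xi$ is affine.

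\medskip\noindent\emph{Step 5: identification of the affine map.}
In the situation of Step 4, $\varphi_\xi(\Sigma)=\tr(Q(\xi)\Sigma)+\xi^\top C\xi$, where the entries of $Q(\xi)$ are quadratic forms in $\xi$. Scaling $\Sigma$ towards $0$ and $\infty$ shows that $C$ and $Q(\xi)$ are positive semidefinite. After relabeling coordinates, $Q_{11}\not\equiv0$. The rank condition gives $Q_{11}Q_{jk}=Q_{1j}Q_{1k}$ in $\R[\xi]$.

If $Q_{11}$ were irreducible, it would divide each $Q_{1j}$. Then $Q=Q_{11}cc^\top$ for a fixed vector $c$, and all lines would coincide. So $Q_{11}$ is reducible and non-negative, that is, $Q_{11}=\ell_1^2$ for a linear form $\ell_1$. Since $\ell_1$ divides $Q_{1j}^2$, we have $Q_{1j}=\ell_1\ell_j$ for linear forms $\ell_j$, and then $Q_{jk}=\ell_j\ell_k$. Defining $A$ by $(A^\top\xi)_j=\ell_j(\xi)$ gives (a).
\end{proof}

\subsection{Proofs of results in Section \ref{sec:markov}}

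We use Theorem 1.1 of \citet{BP78} in the following form. Let $(\phi_h)_{h\ge0}$ be holomorphic self-maps of $\HH$ such that $\phi_0=\mathrm{id}$, $\phi_{h+k}=\phi_k\circ\phi_h$, and $(h,s)\mapsto\phi_h(s)$ is continuous. Then there is a holomorphic function $\Psi$ on $\HH$ with $\partial_h\phi_h=-\Psi\circ\phi_h$.

\begin{proof}[Proof of Theorem \ref{thm:markov}]
The implication (i)$\Rightarrow$(ii) is immediate. Put $a=N/2$.

\medskip\noindent(ii)$\Rightarrow$(iii). If $v$ is constant, take $\Psi=0$. Otherwise $U=\{s_t\mid t>0\}$ is a non-degenerate interval. Apply Lemma \ref{lem:ext}(ii) to a transport for the lag $h$. The covariance $C(s)$ is a multiple of the identity on $U$, hence on $\HH$. Writing $C(s)=I/\phi_h(s)$, we obtain a holomorphic map $\phi_h:\HH\to\HH$, positive on $(0,\infty)$, with
\[
\phi_h(s_t)=s_{t+h}\quad\text{for all }t>0.
\]
Set $\phi_0=\mathrm{id}$. The identity $\phi_{h+k}=\phi_k\circ\phi_h$ holds on $U$, hence on $\HH$. If $h_n\to h\ge0$, then $\phi_{h_n}\to\phi_h$ on $U$. Maps into $\HH$ form a normal family, so the convergence is locally uniform on $\HH$ by Vitali's theorem. The theorem of Berkson and Porta provides $\Psi$, and $\dot s_t=-\Psi(s_t)$.

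It remains to show that $\Psi$ is a branching mechanism. Put $g(s)=\Psi(s)/s$. By Theorem \ref{thm:iso}, the function $E_h(r,s)=(\phi_h(s)/s)^ae^{-r\phi_h(s)}$ is, for all $r\ge0$ and $h>0$, the Laplace transform in $s$ of a measure on $[0,\infty)$. Moreover,
\[
E_0(r,s)=e^{-rs},\qquad \partial_hE_h(r,s)\big|_{h=0}=e^{-rs}\big(r\Psi(s)-ag(s)\big).
\]
The difference quotients converge locally uniformly on $\HH$, so derivatives in $s$ may be taken. Let $p$ be a polynomial with $p\ge0$ on $[0,\infty)$ and $p(r)=0$. Then $p(-\partial_s)E_h(r,s)\ge0$ for $s>0$, with equality at $h=0$. Therefore
\begin{equation}\label{eq:pmp}
p(-\partial_s)\Big[e^{-rs}\big(r\Psi(s)-ag(s)\big)\Big]\ge0\quad\text{for }s>0.
\end{equation}

First take $r=0$ and $p(x)=x^k$ with $k\ge1$. This shows that $g'$ is completely monotone. In particular, $g$ is non-decreasing, so $\Psi(s)\le sg(1)$ for $s\le1$. Convexity of $g'$ gives $0\le-sg''(s)\le2g'(s/2)$. Hence $g''$ and $\Psi''=2g'+sg''$ are bounded as $s\to\infty$.

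Next take $r>0$ and $p(x)=x^k(x-r)^2$ with $k\ge0$. Then \eqref{eq:pmp} says that $e^{-rs}(r\Psi''-ag'')$ is completely monotone. So $r\Psi''-ag''$ is the Laplace transform of a measure on $[-r,\infty)$. This function is bounded as $s\to\infty$, so the measure has no mass on $[-r,0)$. Thus $\Psi''-(a/r)g''$ is completely monotone. Letting $r\to\infty$, so is $\Psi''$. Together with $\Psi(0+)\le0$, this proves (iii).

\medskip\noindent(iii)$\Rightarrow$(i). With $g=\Psi/s$, formula \eqref{eq:lk} gives
\[
g'(s)=\frac q{s^2}+b+\int\int_0^zue^{-su}\,\dd u\,\Pi(\dd z),
\]
which is completely monotone. Let $\phi_h(s)$ solve $\partial_h\phi_h=-\Psi(\phi_h)$ with $\phi_0(s)=s$. Since $\partial_h\log\phi_h=-g(\phi_h)$ and $g$ is non-decreasing, the solution stays in $(0,\infty)$ for all $h\ge0$. By uniqueness, $\phi_h(s_t)=s_{t+h}$ and $\phi_{h+k}=\phi_k\circ\phi_h$.

Each $\phi_h$ is a Bernstein function. This is classical \citep{Si68,KW71}, and we recall the reason. If $\Psi(s)=cs-B(s)$ with $B$ a Bernstein function, then the Euler step $s\mapsto(1-\varepsilon c)s+\varepsilon B(s)$ is a Bernstein function for small $\varepsilon>0$, and $\phi_h$ is a limit of its iterates. Every mechanism \eqref{eq:lk} is a locally uniform limit of mechanisms of this form: restrict $\Pi$ to $(1/n,\infty)$ and replace $bs^2$ by $2bn^2(e^{-s/n}-1+s/n)$. The corresponding flows converge.

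By \eqref{eq:E}, the derivative in $s$ of $-\log E_h(r,s)$ is
\[
r\phi_h'(s)+a\int_0^hg'(\phi_u(s))\,\phi_u'(s)\,\dd u,
\]
which is completely monotone. Hence so is $E_h(r,\cdot)$. Theorem \ref{thm:iso} gives a kernel that sends $\gamma_{I/s}$ to $\gamma_{I/\phi_h(s)}$ for all $s>0$.

Let $\chi_s$ be the law of $|x|$ under $\gamma_{I/s}$. Apply this kernel to a uniform point on a sphere of given radius and record the norm of the output. After a change on a null set, this is a kernel $k_h$ on $(0,\infty)$ with $(k_h)_\#\chi_s=\chi_{\phi_h(s)}$. By uniqueness of Laplace transforms, two kernels that act in the same way on every $\chi_s$ agree Lebesgue almost everywhere. So $k_h$ followed by $k_{h'}$ equals $k_{h+h'}$ almost everywhere.

All $\chi_s$ are absolutely continuous, so the laws $\chi_{s_{t_1}}\otimes k_{t_2-t_1}\otimes\dots\otimes k_{t_n-t_{n-1}}$ are consistent. Kolmogorov's extension theorem gives a time-homogeneous Markov process $(R_t)_{t>0}$ with marginals $\chi_{s_t}$. If $\Theta$ is independent of it and uniform on the unit sphere, then $X_t=R_t\Theta$ satisfies (i).
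\end{proof}

\begin{proof}[Proof of Corollary \ref{cor:power}]
(i) For $\beta\ne0$, the function $s_t=t^{-\beta}$ takes all positive values and forces $\Psi(s)=\beta s^{1+1/\beta}$. Then $\Psi''(s)=(1+1/\beta)s^{1/\beta-1}$, which is completely monotone exactly when $|\beta|\ge1$. In these cases $\Psi(0+)\le0$.

(ii) The solution $s_t$ is monotone and tends to $0$, so $\Psi>0$ near $0$. Hence $\Psi(0+)=0$ and $c=\Psi'(0+)\in[0,\infty)$. By Taylor's formula,
\[
\dot v_t=\frac{\Psi(s_t)}{s_t^2}=\frac c{s_t}+\int_0^1(1-u)\Psi''(us_t)\,\dd u.
\]
The right-hand side is non-decreasing in $t$, since $s_t$ decreases and $\Psi''$ is non-increasing.
\end{proof}

\subsection{Proofs of results in Section \ref{sec:finite}}

\begin{proof}[Proof of the claims in Example \ref{ex:root}]
Under $\gamma_I$, the variables $\sgn u$, $\arg(uw)$ and $(|u|,|w|)$ are independent, and the first two are uniform. The pair $(\alpha,\rho)=(|u|,|w|)$ has density proportional to $\rho e^{-(\alpha^2+\rho^2)/2}$. The change of variables $p=2\alpha\rho$, $\delta=\rho-\alpha$ maps the open quadrant bijectively onto $(0,\infty)\times\R$, with Jacobian $2(\alpha+\rho)=2\sqrt{\delta^2+2p}$. So $(p,\delta)$ has density proportional to
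\[
e^{-p/2}e^{-\delta^2/2}\Big(1+\frac{\delta}{\sqrt{\delta^2+2p}}\Big).
\]
Hence $p$ and $|\delta|$ are independent, $p$ is $\chi^2_2$-distributed, and $|\delta|$ is half-normal. The first component of $\tau$ has squared modulus $p$ and an independent uniform argument. The second is a standard normal function of $|\delta|$. Thus $\tau$ preserves $\gamma_I$.

Since $z^2=2uw$ on the graph of $\tau$, we have $\dd\mu_c/\dd\gamma_I=(\dd\nu_c/\dd\gamma_I)\circ\tau$. So $\tau$ sends $\mu_c$ to $\nu_c$. For the same reason, the conditional law of $x$ given $\tau(x)$ under $\gamma_I$ sends $\nu_c$ to $\mu_c$.

Now let $\kappa$ be any transport for $c\in\{0,1/2,\mathrm i/2\}$, in either direction, and couple its input and output under $c=0$. The two likelihood ratios in \eqref{eq:lr} have the same law. Strict concavity of the square root then forces them to be almost surely equal. The values $c=1/2$ and $c=\mathrm i/2$ give $z^2=2uw$ almost surely.

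Suppose that $\kappa$ is affine, with matrix $A$. Fixing a typical value of the independent noise, we obtain an identity of polynomials. Its quadratic part is $(z\circ A)^2=2uw$ in the forward direction and $z^2=2(u\circ A)(w\circ A)$ in the backward direction. Both contradict unique factorization of complex polynomials in the real coordinates. In the first case, $u$ and $w$ are not proportional. In the second, the real form $u\circ A$ cannot be a non-zero complex multiple of $z$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:twoway}]
After linear changes of variables, we may assume that $S_1=T_1=I$.

(i) For $(t_2,\dots,t_d)$ near $0$,
\[
\int\prod_{j\ge2}\Big(\frac{\dd\mu_j}{\dd\mu_1}\Big)^{t_j}\dd\mu_1=\prod_{j\ge2}(\det S_j)^{t_j/2}\,\det\Big(I+\sum_{j\ge2}t_j(S_j-I)\Big)^{-1/2}.
\]
This is the Laplace transform of the vector of log-likelihood ratios. So two-way transport is possible exactly when it agrees with the same expression for $\bnu$. If it does, then the ratio of the two determinants is both a rational function and the exponential of a linear function, so it equals $1$. Homogenizing gives \eqref{eq:det}. Conversely, \eqref{eq:det} gives $\det S_j=\det T_j$ for all $j$, so the two expressions agree.

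(ii) The cases $d=1$ and $N=1$ are clear. If $d=2$, then $S_2$ and $T_2$ have the same eigenvalues and are orthogonally conjugate. If $N=2$, write $S_j=\theta_jI+B_j$ with $\tr B_j=0$. Then
\[
\det\Big(\sum_jt_jS_j\Big)=\Big(\sum_jt_j\theta_j\Big)^2-\frac12\tr\Big(\big(\textstyle\sum_jt_jB_j\big)^2\Big).
\]
Since $\theta_1=1$ and $B_1=0$, this polynomial determines the $\theta_j$ and the Gram matrix of the $B_j$. Conjugation by orthogonal matrices induces every linear isometry of the plane of traceless symmetric $2\times2$ matrices. Hence one orthogonal matrix conjugates all $S_j$ to $T_j$.

(iii) Use Example \ref{ex:root} with $d$ values of $c$ that include $0$, $1/2$ and $\mathrm i/2$. For $N>3$, append $N-3$ independent standard Gaussian coordinates. The argument excluding affine kernels is unchanged.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:loc}]
(i) If \eqref{eq:contr} holds, then $b_j=Aa_j+b$ for a vector $b$ and a linear contraction $A$. The kernel $\Nor(Ax+b,I-AA^\top)$ is a transport.

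Conversely, let a transport exist. Fix $i$, numbers $c_j\ge0$ for $j\ne i$, and $\lambda>0$. The function $\prod_{j\ne i}y_j^{-\lambda c_j}$ is convex on the positive orthant, and
\[
\log\int\prod_{j\ne i}\Big(\frac{\dd\mu_j}{\dd\mu_i}\Big)^{-\lambda c_j}\dd\mu_i=\frac{\lambda^2}2\Big|\sum_{j\neq i}c_j(a_j-a_i)\Big|^2+\frac\lambda2\sum_{j\neq i}c_j|a_j-a_i|^2.
\]
Applying Jensen's inequality to \eqref{eq:lr} and letting $\lambda\to\infty$ gives
\begin{equation}\label{eq:cone}
\Big|\sum_{j\neq i}c_j(b_j-b_i)\Big|\le\Big|\sum_{j\neq i}c_j(a_j-a_i)\Big|.
\end{equation}
If $d\le3$, every vector with zero sum has at most one negative entry or at most one positive entry. So \eqref{eq:cone} gives \eqref{eq:contr}.

If $a_i$ is in the relative interior of the convex hull, then $\sum_{j\ne i}c_j^0(a_j-a_i)=0$ for some $c_j^0>0$. By \eqref{eq:cone}, the same relation holds for the $b_j$. Adding a large multiple of $c^0$ extends \eqref{eq:cone} to all real $c_j$, which is \eqref{eq:contr}.

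(ii) It suffices to treat $d=4$, since components may be repeated. For $\sigma\in\{-1,1\}^2$, let $a_\sigma=\sigma$ and $b_\sigma=\varepsilon\sigma_1\sigma_2$ with $\varepsilon>0$. No affine kernel works, because $\sum_\sigma\sigma_1\sigma_2a_\sigma=0$ and $\sum_\sigma\sigma_1\sigma_2b_\sigma\ne0$.

Let $P_\pm$ be the average of the two measures $\mu_\sigma$ with $\sigma_1\sigma_2=\pm1$. Suppose that a kernel $\kappa$ sends $P_\pm$ to $\Nor(\pm\varepsilon,1)$. Then $\frac12\big(\kappa(x;\cdot)+\kappa(-x;\cdot)\big)$ belongs to $\K(\bmu,\bnu)$. The densities of $P_\pm$ with respect to their average are $1\pm\tanh x_1\tanh x_2$. By Proposition \ref{prop:blackwell}, it remains to show that
\[
R=\tanh X_1\tanh X_2\quad\text{dominates}\quad R'=\tanh(\varepsilon Y)\quad\text{in convex order}.
\]
Here $X_1,X_2$ are independent equal mixtures of $\Nor(\pm1,1)$, and $Y$ is the equal mixture of $\Nor(\pm\varepsilon,1)$. Both $R$ and $R'$ are symmetric, so we need $\E(R-r)_+\ge\E(R'-r)_+$ for $0\le r<1$.

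For $r\le1/2$, the left-hand side is at least $\E(R-1/2)_+>0$ and the right-hand side is at most $\varepsilon\E|Y|$. For $r=\tanh u\ge1/2$, we have $\tanh^2(u+1)\ge1-4e^{-2u-2}\ge1-e^{-2u}\ge\tanh u$. Hence, for an absolute constant $K$ and small $\varepsilon$,
\[
\PP(R>r)\ge\PP(X_1>u+1)^2\ge e^{-Ku^2},\qquad \PP(R'>r)\le e^{-(u/\varepsilon-\varepsilon)^2/2}.
\]
For small $\varepsilon$, the first bound exceeds the second for all such $u$. Integrating the tails completes the proof.
\end{proof}

\section{A small review of related results}\label{app:review}

\begin{enumerate}[(i)]
\item \citet{HT74} compared normal experiments whose means range over linear spaces, where affine kernels suffice. Theorem \ref{thm:loc} shows how far this survives for finite sets of means. The convex test functions in its proof give the usual R\'enyi-type necessary conditions, as in \citet{MPST21}. The statistic $\tanh x_1\tanh x_2$ is the check-node rule of coding theory; see \citet{RU08}.

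\item \citet{BK69} and \citet{Gh69} showed that one-to-one measurable maps preserving normality for suitably large families must be affine. Theorem \ref{thm:rigid} allows arbitrary kernels and uses only centered measures. In that generality the nonlinear case (b) occurs.

\item The flow $\phi_h$ and formula \eqref{eq:E} come from the theory of continuous-state branching processes \citep{Si68,KW71}. \citet{FMM19} showed that the inverse flow of such a process sends exponential laws to exponential laws. Since $|X_t|^2$ is exponential when $N=2$, their result essentially gives (iii)$\Rightarrow$(i) of Theorem \ref{thm:markov} in that dimension. To our knowledge, the converse implication and the resulting characterization in every dimension are new.

\item Martingales with prescribed Gaussian marginals were constructed by \citet{MY02} and \citet{HK07}, without requiring time-homogeneity. \citet{EHJT13} showed that a time-homogeneous martingale generalized diffusion can match any integrable law at a single time. Theorem \ref{thm:markov} shows how restrictive time-homogeneity becomes when all marginals are prescribed.

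\item Condition \eqref{eq:det} says that two matrix pencils are determinantal representations of the same polynomial. The existence of inequivalent symmetric representations of plane curves is well known; see \citet{HV07} and \citet{PSV12}. Example \ref{ex:root} is a small instance for which the transport can be written down.
\end{enumerate}

\end{document}
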